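\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\kl}[2]{D\left(#1\,\|\,#2\right)}
\newcommand{\eqdef}{\triangleq}

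\title{A Short Proof of the Characterization of\\ Congruent Embeddings of Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wolfer and Watanabe showed that the linear, monotonic and
irreducibility-preserving right inverses of lumping are exactly the Markov
embeddings. Their proof works in a specially constructed basis of the space of
lumpable matrices. We prove the theorem in a few lines from a single
inequality, with no basis and no auxiliary result. The argument identifies the
embedding as multiplication by the image of the adjacency matrix, and it applies
unchanged to countable state spaces. We also recover their second main result,
the dual foliation of the lumpable stochastic matrices, by writing that family as
a product.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{section:introduction}

Merging the states of a Markov chain along a map $\kappa\colon\calY\to\calX$
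gives a process on $\calX$. This process is again a Markov chain when the
transition matrix is lumpable. In the opposite direction, a chain on $\calX$ can
be refined into a lumpable chain on $\calY$, and there are two ways to say which
refinements are natural.

The first is constructive. One divides the probability of each coarse transition
among the fine transitions above it, in proportions fixed in advance. The
resulting map on transition matrices is a \emph{Markov embedding}. The second is
axiomatic. One asks for a linear map that respects positivity and is undone by
lumping. Such a map is a \emph{congruent embedding}.

Both notions are due to \citet{WW}, whose main theorem states that they
coincide. We give a short, self-contained proof of that theorem.

\subsection{Related work}

The block-sum criterion for lumpability is that of \citet{KS}, and the
information geometry of irreducible stochastic matrices was set out by
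\citet{Nagaoka}. The results proved below are Theorem~4.1, Lemma~6.1 and
Theorems~6.1 and~6.2 of \citet{WW}, in the numbering of the arXiv version. The
foliation was later used by \citet{WW2} to study when the lumpable family is
exponential. We know of no earlier proof of the characterization for matrices
other than the original one.

For distributions, congruent embeddings go back to \citet{Cencov} and
\citet{Campbell}. The finite case of the analogous characterization is treated in
\citet[Example~5.2]{AJLSbook}. It rests on the fact that a non-negative measure
which pushes forward to a point mass lives on one fiber; see also
\citet[Example~2.2]{SAJL}. A form of this fact enters the proof of \citet{WW}
as well. For dominated measures on general spaces,
\citet[Proposition~3.1]{AJLS} show that a congruent embedding is determined by
the image of the reference measure. The adjacency matrix plays that role here.

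The last step of our proof is a standard argument about vector lattices: a
positive functional dominated by a point evaluation is a multiple of it. The
operator version is known as Kutateladze's theorem \citep[see][]{AB}. We claim
no novelty for these ideas, and we use none of them as a cited result. Our
contribution is to apply the domination argument directly to one entry of the
embedded matrix, which makes the structure theory of lumpable matrices
unnecessary.

\section{Summary of the main contributions}
\label{section:summary}

The notation is defined in Section~\ref{section:preliminaries}.

\subsection{Contribution 1: Characterize congruent embeddings by one inequality}

The proof of \citet[Sections~8.2 and~8.3]{WW} has four stages. It orders $\calY$
and singles out an edge in each row of each block, to build a basis of the
lumpable matrices with two kinds of elements. It expands the images of the matrix
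units in this basis. It translates the axioms into constraints on the two kinds
of coefficients. Finally, it converts the coefficients back into matrix entries.

We replace all four stages by the observation that a congruent embedding
$K_\star$ satisfies
\[
  0\le K_\star B(y,y')\le B(\kappa(y),\kappa(y'))\qquad\text{whenever } B\ge0 .
\]
Thus each entry of the output depends on only one entry of the input, and
linearity finishes the proof (Theorem~\ref{theorem:main}).

\subsection{Contribution 2: Read the foliation off a product structure}

A lumpable stochastic matrix amounts to a pair, made of a coarse chain and a
Markov embedding (Proposition~\ref{proposition:product}). This is implicit in the
canonical embedding of \citet[Lemma~4.2]{WW}. Once it is stated as a
diffeomorphism, the leaves are the slices of a product, and the dimension formula
is a count for a product of simplices.

\subsection{Outline}

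Section~\ref{section:preliminaries} fixes notation.
Section~\ref{section:embeddings} states the main theorem and contains its entire
proof. Section~\ref{section:geometry} treats the foliation, and
Section~\ref{section:proofs} holds the one deferred proof. The main theorem does
not depend on these last two sections.

\section{Notation and preliminaries}
\label{section:preliminaries}

\subsection{Irreducible Markov chains}

Let $(\calY,\calE)$ be a finite, strongly connected digraph. We write
$\calF(\calY,\calE)$ for the real $\calY\times\calY$ matrices that vanish outside
$\calE$. Among them, $\calF_+(\calY,\calE)$ consists of those that are positive
on $\calE$, and $\calW(\calY,\calE)$ of the row-stochastic members of
$\calF_+(\calY,\calE)$. Inequalities between matrices are entrywise. A set in
place of an index denotes a sum, as in $B(y,S)=\sum_{y'\in S}B(y,y')$.

\subsection{Lumping of Markov chains}

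Fix a surjection $\kappa\colon\calY\to\calX$ and put $\calS_x\eqdef\kappa^{-1}(\set{x})$.
For an edge $e=(y,y')\in\calE$ write $\bar e\eqdef(\kappa(y),\kappa(y'))$, and let
$\calD\eqdef\set{\bar e\colon e\in\calE}$. The digraph $(\calX,\calD)$ is strongly
connected. Its adjacency matrix, equal to $1$ on $\calD$ and $0$ elsewhere, is
denoted by $\delta_\calD$.

A matrix $B\in\calF(\calY,\calE)$ \emph{lumps to} $A\in\calF(\calX,\calD)$ when
\begin{equation}
\label{eq:lumping}
  B(y,\calS_{x'})=A(\kappa(y),x')\qquad\text{for all } y\in\calY,\ x'\in\calX .
\end{equation}
We then call $B$ lumpable and write $\kappa_\star B=A$. Both sides of
\eqref{eq:lumping} vanish automatically if $(\kappa(y),x')\notin\calD$. The
lumpable matrices form the set $\calF_\kappa(\calY,\calE)$, and
$\calW_\kappa(\calY,\calE)\eqdef\calF_\kappa(\calY,\calE)\cap\calW(\calY,\calE)$.

\section{Embeddings of stochastic matrices}
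\label{section:embeddings}

The two definitions in this section are those of
\citet[Definitions~4.2 and~4.4]{WW}.

\subsection{Markov embeddings}

\begin{definition}[Markov embedding]
\label{definition:markov}
Let $\calM$ be the set of $\Lambda\in\calF_+(\calY,\calE)$ such that
$\Lambda(y,\calS_{x'})=1$ whenever $(\kappa(y),x')\in\calD$. In other words,
$\calM$ consists of the members of $\calF_+(\calY,\calE)$ that lump to
$\delta_\calD$. The \emph{$\kappa$-compatible Markov embedding} given by
$\Lambda\in\calM$ is the map
$\Lambda_\star\colon\calF(\calX,\calD)\to\calF(\calY,\calE)$ with
\[
  \Lambda_\star A(e)\eqdef\Lambda(e)\,A(\bar e),\qquad e\in\calE .
\]
\end{definition}

The original definition also asks that $y$ have an edge into $\calS_{x'}$
whenever $(\kappa(y),x')\in\calD$. This follows from $\Lambda(y,\calS_{x'})=1$,
because an empty sum is $0$.

\subsection{Congruent embeddings}

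\begin{definition}[Congruent embedding]
\label{definition:congruent}
A map $K_\star\colon\calF(\calX,\calD)\to\calF_\kappa(\calY,\calE)$ is a
\emph{$\kappa$-congruent embedding} when
\begin{enumerate}
  \item[$(i)$] it is linear;
  \item[$(ii)$] $A\ge0$ implies $K_\star A\ge0$;
  \item[$(iii)$] $A\in\calF_+(\calX,\calD)$ implies $K_\star A\in\calF_+(\calY,\calE)$;
  \item[$(iv)$] $\kappa_\star K_\star A=A$ for every $A$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\citealp[Theorem~4.1]{WW}}]
\label{theorem:main}
A map $K_\star\colon\calF(\calX,\calD)\to\calF_\kappa(\calY,\calE)$ is a
$\kappa$-congruent embedding if and only if it is a $\kappa$-compatible Markov
embedding. In that case $K_\star=\Lambda_\star$ with $\Lambda=K_\star\delta_\calD$.
\end{theorem}

\begin{proof}
Let $K_\star$ be congruent and set $\Lambda\eqdef K_\star\delta_\calD$. By $(iii)$
and $(iv)$, $\Lambda\in\calM$. Fix an edge $e=(y,y')$. If $B\in\calF(\calX,\calD)$
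is non-negative, then so is $K_\star B$ by $(ii)$. A sum of non-negative numbers
dominates each of its terms, so $(iv)$ gives
\begin{equation}
\label{eq:key}
  0\le K_\star B(e)\le K_\star B(y,\calS_{\kappa(y')})=B(\bar e).
\end{equation}
Now take any $A\in\calF(\calX,\calD)$, and split
$A-A(\bar e)\,\delta_\calD=B^+-B^-$ into its entrywise positive and negative
parts. Both parts vanish at $\bar e$. By linearity and \eqref{eq:key},
\[
  K_\star A(e)-A(\bar e)\,\Lambda(e)=K_\star B^+(e)-K_\star B^-(e)=0 .
\]
Hence $K_\star=\Lambda_\star$.

Conversely, let $\Lambda\in\calM$. The map $\Lambda_\star$ multiplies entries by
fixed positive numbers, so it satisfies $(i)$--$(iii)$. It satisfies $(iv)$
because
$\Lambda_\star A(y,\calS_{x'})=\Lambda(y,\calS_{x'})\,A(\kappa(y),x')=A(\kappa(y),x')$.
\end{proof}

Since the two classes of maps are equal, so are their restrictions to any family
of stochastic matrices in $\calW(\calX,\calD)$.

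\begin{remark}[Role of the axioms]
Axiom $(iii)$ served only to make $\Lambda$ positive on $\calE$. Without it, the
same proof characterizes the maps satisfying $(i)$, $(ii)$ and $(iv)$, with
$\Lambda$ now allowed to have zeros on $\calE$. Alternatively, $(ii)$ can be
dropped at no cost. Indeed, for $A\ge0$ and $\varepsilon>0$, axioms $(i)$ and
$(iii)$ give $K_\star A+\varepsilon K_\star\delta_\calD\ge0$, and we may let
$\varepsilon\to0$.
\end{remark}

\begin{remark}[Countable state spaces]
The proof never expands a matrix in a basis. It therefore holds word for word
for countable $\calX$ and $\calY$, provided the sums in \eqref{eq:lumping} are
required to converge absolutely. No continuity of $K_\star$ has to be assumed.
\end{remark}

\section{Information geometry of lumpable stochastic matrices}
\label{section:geometry}

In this section the state spaces are finite and
$\calW_\kappa(\calY,\calE)\neq\emptyset$. We put
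\[
  d_{\mathrm e}\eqdef\abs{\calD}-\abs{\calX},\qquad
  d_{\mathrm m}\eqdef\abs{\calE}-\sum_{(x,x')\in\calD}\abs{\calS_x}.
\]

\subsection{The foliated manifold}

\begin{proposition}[Product structure]
\label{proposition:product}
The map
\[
  \calW(\calX,\calD)\times\calM\to\calW_\kappa(\calY,\calE),\qquad
  (\bar P,\Lambda)\mapsto\Lambda_\star\bar P,
\]
is a diffeomorphism. Its inverse is $P\mapsto(\kappa_\star P,\Lambda^{(P)})$, where
$\Lambda^{(P)}(e)\eqdef P(e)/\kappa_\star P(\bar e)$. The two factors are
connected, of dimensions $d_{\mathrm e}$ and $d_{\mathrm m}$.
\end{proposition}

\begin{proof}
If $B$ lumps to $A$, then row $y$ of $B$ and row $\kappa(y)$ of $A$ have the same
sum, and positivity of $B$ on $\calE$ implies positivity of $A$ on $\calD$. Thus
$\Lambda_\star\bar P\in\calW_\kappa(\calY,\calE)$ and
$\kappa_\star P\in\calW(\calX,\calD)$. Also $\Lambda^{(P)}\in\calM$ by
\eqref{eq:lumping}. The two maps are mutually inverse because
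$\kappa_\star\Lambda_\star\bar P=\bar P$. They are rational maps without poles
between open subsets of affine spaces, so they are smooth.

Both factors are products of open simplices. The first has $\abs{\calD}$
coordinates, split into one simplex for each $x\in\calX$. The second has
$\abs{\calE}$ coordinates, split into one simplex for each pair $(y,x')$ with
$(\kappa(y),x')\in\calD$. Each simplex lowers the dimension by one.
\end{proof}

For $\bar P_0\in\calW(\calX,\calD)$ and $P\in\calW_\kappa(\calY,\calE)$, consider
the families
\[
  \calL(\bar P_0)\eqdef\set{P'\in\calW_\kappa(\calY,\calE)\colon\kappa_\star P'=\bar P_0},
  \qquad
  \calJ(P)\eqdef\set{\Lambda^{(P)}_\star\bar P\colon\bar P\in\calW(\calX,\calD)}.
\]

\begin{theorem}[{\citealp[Theorem~6.1]{WW}}]
\label{theorem:foliation}
For every $\bar P_0\in\calW(\calX,\calD)$, there is a foliation
\[
  \calW_\kappa(\calY,\calE)=\biguplus_{P\in\calL(\bar P_0)}\calJ(P),
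\]
and $\dim\calW_\kappa(\calY,\calE)=d_{\mathrm e}+d_{\mathrm m}$.
\end{theorem}

\begin{proof}
In the product of Proposition~\ref{proposition:product}, $\calL(\bar P_0)$ is the
slice $\set{\bar P_0}\times\calM$. The family $\calJ(P)$ through its point
$P=(\bar P_0,\Lambda)$ is the slice $\calW(\calX,\calD)\times\set{\Lambda}$.
\end{proof}

\subsection{Flatness of the leaves and the Pythagorean identity}

A matrix $P\in\calW(\calY,\calE)$ has a unique stationary distribution $\pi$,
which is positive. Its edge measure is $Q(y,y')\eqdef\pi(y)P(y,y')$. The
divergence
\[
  \kl{P}{P'}\eqdef\sum_{e\in\calE}Q(e)\log\frac{P(e)}{P'(e)}
\]
is a positively weighted average of relative entropies between rows. It is
therefore non-negative, and zero only when $P=P'$.

Let $\calN(\calY,\calE)$ be the space of functions on $\calE$ of the form
$f(y')-f(y)+c$. A family $\set{P_\theta\colon\theta\in\R^d}\subset\calW(\calY,\calE)$
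is an \emph{e-family} of dimension $d$ when, on $\calE$,
\begin{equation}
\label{eq:e-family}
  \log P_\theta(y,y')=C(y,y')+\sum_{i=1}^d\theta^ig_i(y,y')+R_\theta(y')-R_\theta(y)-\psi_\theta,
\end{equation}
with $g_1,\dots,g_d$ linearly independent modulo $\calN(\calY,\calE)$. A non-empty
family is an \emph{m-family} of dimension $d$ when its edge measures are exactly
the points of $\calF_+(\calY,\calE)$ in some $d$-dimensional affine subspace.

\begin{lemma}[{\citealp[Lemma~6.1]{WW}}]
\label{lemma:flat}
Each $\calJ(P)$ is an e-family of dimension $d_{\mathrm e}$, and each
$\calL(\bar P_0)$ is an m-family of dimension $d_{\mathrm m}$.
\end{lemma}

\begin{proof}
See Section~\ref{proof:flat}.
\end{proof}

\begin{theorem}[{\citealp[Theorem~6.2]{WW}}]
\label{theorem:pythagoras}
Let $P,P_\odot\in\calL(\bar P_0)$ and $P'\in\calJ(P_\odot)$. Then
\[
  \kl{P}{P'}=\kl{P}{P_\odot}+\kl{P_\odot}{P'}.
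\]
Moreover, $P_\odot$ is the unique minimizer of $\kl{\cdot}{P'}$ on
$\calL(\bar P_0)$, and of $\kl{P}{\cdot}$ on $\calJ(P_\odot)$.
\end{theorem}

\begin{proof}
We use the chain rule for relative entropy, much as in the original proof. Write
$P=\Lambda_\star\bar P_0$, $P_\odot=\Lambda'_\star\bar P_0$ and
$P'=\Lambda'_\star\bar P'$. By \eqref{eq:lumping}, the edge measure of $P$
satisfies $Q(\calS_x,\calS_{x'})=\pi(\calS_x)\bar P_0(x,x')$. Summing over $x$
shows that $x\mapsto\pi(\calS_x)$ is stationary for $\bar P_0$. So the image of
$Q$ under $e\mapsto\bar e$ is the edge measure of $\bar P_0$, and
\[
  \kl{P}{P'}=\sum_{e\in\calE}Q(e)\log\frac{\Lambda(e)}{\Lambda'(e)}+\kl{\bar P_0}{\bar P'}.
\]
The case $\bar P'=\bar P_0$ identifies the first term as $\kl{P}{P_\odot}$. The
case $\Lambda=\Lambda'$ identifies the second as $\kl{P_\odot}{P'}$. The claims
about minimizers follow by varying $P$ with $P'$ fixed, and then $P'$ with $P$
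fixed.
\end{proof}

\section{Proofs}
\label{section:proofs}

\subsection{Proof of Lemma~\ref{lemma:flat}}
\label{proof:flat}

We use one result from the literature: for a finite, strongly connected digraph
$(\calX,\calD)$, the whole of $\calW(\calX,\calD)$ is an e-family of dimension
$\abs{\calD}-\abs{\calX}$ \citep[Corollary~1]{Nagaoka}. Write it as
$\set{\bar P_\theta\colon\theta\in\R^{d_{\mathrm e}}}$, with data
$\bar C,\bar g_i,\bar R_\theta,\psi_\theta$ as in \eqref{eq:e-family}. Then
$\calJ(P)$ consists of the matrices $P_\theta=\Lambda^{(P)}_\star\bar P_\theta$.
They satisfy \eqref{eq:e-family} with the same $\psi_\theta$ and
\[
  C(e)=\log\Lambda^{(P)}(e)+\bar C(\bar e),\qquad
  g_i(e)=\bar g_i(\bar e),\qquad
  R_\theta(y)=\bar R_\theta(\kappa(y)).
\]
To check independence, suppose that $\sum_i\theta^ig_i\in\calN(\calY,\calE)$, and
compare $P_\theta$ with the member $P_0$ of parameter $0$. Then
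$\log P_\theta-\log P_0$ has the form $f(y')-f(y)+c$ on $\calE$. An edge measure
has equal marginals, so the average of this function under any edge measure is
$c$. Averaging under those of $P_\theta$ and $P_0$ gives
$\kl{P_\theta}{P_0}=c=-\kl{P_0}{P_\theta}$, whence $P_\theta=P_0$. After lumping,
the parameters $\theta$ and $0$ give the same element of $\calW(\calX,\calD)$.
Thus $\sum_i\theta^i\bar g_i\in\calN(\calX,\calD)$, and $\theta=0$.

We turn to $\calL(\bar P_0)$. The edge measures of the members of
$\calW(\calY,\calE)$ are the $Q\in\calF_+(\calY,\calE)$ with
\[
  Q(\calY,\calY)=1,\qquad Q(y,\calY)=Q(\calY,y)\quad\text{for all } y .
\]
The map $P\mapsto Q$ is a diffeomorphism onto this set. Indeed, $\pi$ is the
unique solution of a linear system that depends smoothly on $P$, and the inverse
is $P(y,y')=Q(y,y')/Q(y,\calY)$. By \eqref{eq:lumping}, $P$ lies in
$\calL(\bar P_0)$ exactly when
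\[
  Q(y,\calS_{x'})=\bar P_0(\kappa(y),x')\,Q(y,\calY)\qquad\text{for all } y,x' .
\]
All the displayed conditions are affine in $Q$, so $\calL(\bar P_0)$ is an
m-family. It is diffeomorphic to $\calM$ by
Proposition~\ref{proposition:product}, so its dimension is $d_{\mathrm m}$. \qed

\end{document}
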